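\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\def\C{\mathbb{C}}
\def\M{\mathcal{M}}
\def\Ub{\bar U}
\def\tr{\operatorname{tr}}
\def\Ex{\mathbf{E}}

\begin{document}
\title{The exchange shuffle is exactly solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deck of $n$ cards is shuffled by going through the positions in order and
exchanging the card in each with a random card. We determine the complete
spectrum of this shuffle, for every $n$. In each irreducible representation of
$S_n$, the eigenvalues and the Jordan form are given by a single determinantal
equation. We exhibit a large family of shuffles that commute with it. We also
find the limiting distribution of the eigenvalues as $n\to\infty$.
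\end{abstract}

\section{Introduction}\label{intro}

Lay out $n$ cards in a row. For $i=1,\dots,n$ in turn, pick a position $a_i$
uniformly at random and exchange the cards in positions $i$ and $a_i$. This is
one pass of the \emph{exchange shuffle}; when repeated, it is also called the
\emph{cyclic-to-random shuffle}. Robbins and Bolker \cite{RB} and Schmidt and
Simion \cite{SS} studied the bias of one pass, and Goldstein and Moews \cite{GM}
found its most likely outcome and some unexpected symmetries. Aldous and Diaconis
\cite{AD} posed the problem of analyzing the repeated shuffle. Mironov \cite{Mi}
used it as a model of the cipher RC4, and it is known to mix in order $n\log n$
exchanges \cite{Mi,MPS,SZ}. The eigenvalues of random transpositions \cite{DS},
of star transpositions \cite{FOW} and of the random-to-random shuffle \cite{DiS}
have all been found. The exchange shuffle is neither reversible nor constant on
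conjugacy classes, and its eigenvalues seem to be known only for the parity
\cite{Mi} and for the motion of a single card \cite{MPS}. We find all of them.

In Section~\ref{dunkl} we express the shuffle in terms of commuting operators on
a space of polynomials. This is used in Section~\ref{commute} to construct a
shuffle for each partition of each $k\le n$, and to prove that all these shuffles
commute. The exchange shuffle is one of them, and a lazy random transposition
shuffle is another. In Section~\ref{eigen} we prove our main result,
Theorem~\ref{main}: the irreducible representation $S^\lambda$, with the action of
these shuffles, is isomorphic to the coordinate ring of an explicit linear section
of a Schubert variety. In Section~\ref{bethe} we put this in the following
elementary form. Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a partition of $n$,
let $\ell_i=\lambda_i+r-i$, and write $(x)_j=x(x+1)\cdots(x+j-1)$. Then the
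eigenvalues of one pass in $S^\lambda$ are exactly the numbers
$$
n^{-n}\prod_{i<j}(\ell_i-\ell_j)\prod_{i=1}^r p_i(\lambda_i-i),
$$
where $p_1,\dots,p_r$ run over the polynomials with $\deg p_i\le\ell_i$ that satisfy
\begin{equation}\label{theeq}
\det\bigl[(u+i-\lambda_i)_{j-1}\,p_i(u+j-1)\bigr]_{i,j=1}^r=(u+1)^n .
\end{equation}
Multiplicities are given by the same equation. It follows that the shuffle is
solved by the Bethe ansatz, and we get a formula for the distribution of the cycle
type after any number of passes. In Section~\ref{limit} we show that, as
$n\to\infty$, the eigenvalues of a single step become uniformly distributed on a
circle of radius $(en)^{-1/2}$.

The one deep result we use is a theorem of Karp and Purbhoo \cite{KP} on the
Gaudin model; related results are in \cite{ALTZ}. It builds on work of Mukhin,
Tarasov and Varchenko \cite{MTV1,MTV2}, who obtained commutative subalgebras of
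$\C[S_n]$ from the center of a Cherednik algebra and described their spectra by
Wronskians. We follow this strategy, and in Section~\ref{bethe} we use their idea
\cite{MTV3} of passing from Wronskians to discrete Wronskians by a Mellin
transform. The guess that the shuffle might be solvable comes from its resemblance
to Yang's scattering operator \cite{Ya}.

\section{The Dunkl operators of a shuffle}\label{dunkl}

Let $n\ge2$, and multiply permutations from right to left. In the group algebra
$\C[S_n]$ put $x_i=\sum_{j\ne i}(i\ j)$ and
$$
E=(1+x_n)\cdots(1+x_2)(1+x_1).
$$
The coefficient of $\pi$ in $E$ is the number of sequences $(a_1,\dots,a_n)$ that
produce $\pi$, so one pass is the random walk driven by $E/n^n$. Let $\rho$ be the
cycle $(n\ \cdots\ 2\ 1)$, and put
$$
K=\rho(1+x_1)=(1+x_n)\rho .
$$
Then $K^n=E$. The walk driven by $K/n$ makes one exchange and then rotates the
deck; we call it a \emph{step}. Each transition matrix is a direct sum of copies
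of the action on the irreducible representations $S^\lambda$, with
$f^\lambda=\dim S^\lambda$ copies of each.

The \emph{content} $c(b)$ of a box $b$ of a Young diagram is its column number
minus its row number. The Jucys--Murphy elements $J_i=\sum_{j<i}(i\ j)$ are
diagonal in Young's basis of $S^\lambda$, which is indexed by standard tableaux,
and $J_i$ acts by the content of the box containing $i$ \cite{OV}. For
$\mu\subseteq\lambda$ we write
$$
c_{\lambda/\mu}(u)=\prod_{b\in\lambda/\mu}(u-c(b)).
$$

Let $M$ be a finite-dimensional representation of $S_n$, and let
$\M=\C[T_1,\dots,T_n]\otimes M$. Permutations act on $\M$ diagonally, that is, on
both the variables and $M$. Write $\tau_{ij}$ for the diagonal action of $(i\ j)$,
$\tau_i$ for $\tau_{i,i+1}$, and $s_{ij}$ for the action of $(i\ j)$ on $M$ alone.
Define
$$
D_i=\sum_{j\ne i}\frac{T_j}{T_j-T_i}(s_{ij}-\tau_{ij}),\qquad
L_i=D_i+\sum_{j<i}\tau_{ij},\qquad U_i=T_i-L_i .
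$$
The $D_i$ and $L_i$ preserve $\M$ and preserve degree. They are the operators of
Dunkl \cite{Du} and Cherednik \cite{Ch} with the derivatives left out, as in
\cite{EG}. Let $\omega=T_n\rho$.

\begin{lemma}\label{rel}
The $U_i$ commute with each other. Also, $U_i\omega=\omega U_{i+1}$, with indices
taken modulo $n$. For every polynomial $F$ in $U_1,\dots,U_n$,
\begin{equation}\label{hecke}
\tau_iF=(\sigma_iF)\tau_i+\partial_iF,\qquad
\partial_iF=\frac{F-\sigma_iF}{U_i-U_{i+1}},
\end{equation}
where $\sigma_i$ interchanges $U_i$ and $U_{i+1}$.
\end{lemma}
\begin{proof}
Allow rational functions as coefficients, and put $t_i=1/T_i$. Then $D_i=t_iY_i$,
where $Y_i=\sum_{j\ne i}(t_i-t_j)^{-1}(s_{ij}-\tau_{ij})$. We have
$[Y_i,t_j]=-\tau_{ij}$ for $j\ne i$, and $[Y_i,t_i]=\sum_{l\ne i}\tau_{il}$. By the
Jacobi identity, $[[Y_i,Y_j],t_k]$ vanishes for $k\ne i,j$, and equals
$-[Y_i+Y_j,\tau_{ij}]=0$ for $k=i$; the case $k=j$ is the same. Thus $[Y_i,Y_j]$
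commutes with all rational functions. It kills $1\otimes M$, so it is zero. It
follows that $[D_i,D_j]=(D_j-D_i)\tau_{ij}$, and so, for $i<j$,
$$
[L_i,L_j]=[D_i,D_j]+[D_i,\tau_{ij}]=0.
$$
From the definition, $[L_i,T_j]=T_{\max(i,j)}\tau_{ij}$ for $i\ne j$. This is
symmetric in $i$ and $j$, so the $U_i$ commute.

For $i<n$ we get $L_iT_n=T_n(L_i+\tau_{in})=T_n\rho L_{i+1}\rho^{-1}$. Since $L_n$
commutes with $\sum T_j$, we also get $L_nT_n=T_nD_n=T_n\rho L_1\rho^{-1}$. Hence
$L_i\omega=\omega L_{i+1}$, and clearly $T_i\omega=\omega T_{i+1}$.

Finally, $L_{i+1}=\tau_iL_i\tau_i+\tau_i$, and $\tau_i$ commutes with $L_j$ for
$j\ne i,i+1$. This gives (\ref{hecke}) for $F=U_j$, and the general case follows
by induction on the degree.
\end{proof}

Since $U_i$ is $T_i$ plus an operator that preserves degree, $\M$ is a free
$\C[U_1,\dots,U_n]$-module generated by $1\otimes M$. For each $z\in\C^n$ there is
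therefore a unique linear map $\varphi_z\colon\M\to M$ with
$$
\varphi_z(1\otimes v)=v,\qquad \varphi_zU_i=z_i\varphi_z ,
$$
and its kernel is $\sum_i(U_i-z_i)\M$. For $S\subseteq\{1,\dots,n\}$, let
$T^S=\prod_{i\in S}T_i$. Let $x_{i,S}$ be the sum of the $(i\ j)$ over all
$j\ne i$ such that $j<i$ or $j\in S$, and let
$$
E_S(z)=\prod_{i\in S}(z_i+x_{i,S}),
$$
with $i$ increasing from right to left. We omit $S$ when $S=\{1,\dots,n\}$, and we
omit $z$ when $z=(1,\dots,1)$. This agrees with our definition of $E$.

\begin{lemma}\label{normal}
We have $\varphi_z(T^S\otimes v)=E_S(z)v$ and $\varphi\omega=K\varphi$.
\end{lemma}
\begin{proof}
Suppose $i$ is less than every member of $S$. The $j$th term of $D_i$ sends
$T^S\otimes v$ to $T^S\otimes(i\ j)v$ if $j\in S$, and to zero otherwise. For
$j<i$, $\tau_{ij}$ sends it to $T^S\otimes(i\ j)v$. Therefore
\begin{equation}\label{step}
U_i(T^S\otimes v)=T^{S\cup\{i\}}\otimes v-T^S\otimes x_{i,S}v .
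\end{equation}
Applying $\varphi_z$ gives
$\varphi_z(T^{S\cup\{i\}}\otimes v)=\varphi_z(T^S\otimes(z_i+x_{i,S})v)$. As
$x_{i,S}$ depends only on the members of $S$ greater than $i$, the first claim
follows by induction. By Lemma~\ref{rel}, $\omega$ preserves the kernel of
$\varphi$, and $\varphi\omega(1\otimes v)=\varphi(T_n\otimes\rho v)=(1+x_n)\rho v$.
This proves the second claim.
\end{proof}

\section{Shuffles that commute with the exchange shuffle}\label{commute}

Let $0\le k\le n$, and let $\gamma$ be a central element of $\C[S_k]$. For a
$k$-element set $S$, let $\gamma_S$ be the copy of $\gamma$ that permutes $S$.
Define
$$
B_\gamma=\sum_{|S|=k}T^S\otimes\gamma_S,\qquad
\Theta_\gamma(z)=\sum_{|S|=k}E_S(z)\gamma_S .
$$
The first is a $\C[T]$-linear operator on $\M$, and the second is in $\C[S_n]$.

If $\gamma$ is the sum of a conjugacy class, $\Theta_\gamma$ counts the outcomes of
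the following shuffle. Choose a set $S$ of $k$ positions, and rearrange the cards
there by a member of the class. Then go through $S$ in order, exchanging the card
in position $i$ with the card in some position $j$ for which $j\le i$ or $j\in S$.
For $k=n$ and $\gamma=1$ we get $E$. For $k=1$ we get $n$ plus the sum of all
transpositions.

\begin{lemma}\label{central}
The operators $B_\gamma$ commute with $S_n$, with the $T_i$, with the $U_i$, and
with each other.
\end{lemma}
\begin{proof}
The first two claims are clear. For the third, it is then enough to show that
$B_\gamma$ commutes with $G_i=\sum_{j\ne i}T_j(T_j-T_i)^{-1}s_{ij}$. Now $s_{ij}$
commutes with $\gamma_S$ if $S$ contains both or neither of $i$ and $j$. If $I$
contains neither, then
$$
[s_{ij},\,T_i\gamma_{I\cup\{i\}}+T_j\gamma_{I\cup\{j\}}]
=(T_j-T_i)[s_{ij},\gamma_{I\cup\{j\}}].
$$
Summing over $I$ and $j$,
$$
[G_i,B_\gamma]=\sum_{S\not\ni i}T^S\Bigl[\sum_{j\in S}s_{ij},\,\gamma_S\Bigr].
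$$
This is zero, because $\sum_{j\in S}s_{ij}$ commutes with all permutations of $S$.

For the last claim, we may take $M=S^\lambda$. As all the ratios $T_{j+1}/T_j$ tend
to zero, $G_i$ tends to $J_i$. So for generic $T$, some linear combination of the
$G_i$ has distinct eigenvalues, and any two matrices that commute with it commute
with each other.
\end{proof}

\begin{theorem}\label{comm}
For each $z$, the elements $\Theta_\gamma(z)$ commute with each other. In
particular, all the shuffles $\Theta_\gamma$ commute with $E$. They also commute
with $K$.
\end{theorem}
\begin{proof}
By Lemma~\ref{central}, $B_\gamma$ preserves the kernel of $\varphi_z$. By
Lemma~\ref{normal}, then,
\begin{equation}\label{descend}
\varphi_zB_\gamma=\Theta_\gamma(z)\varphi_z .
\end{equation}
The $B_\gamma$ commute with each other and with $\omega$. Now take $M$ to be the
regular representation.
\end{proof}

If $\mu$ is a partition of $k$ and $\gamma$ is the central idempotent
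$(f^\mu/k!)\sum_\pi\chi^\mu(\pi)\pi$, write $B_\mu$ and $\Theta_\mu$ for $B_\gamma$
and $\Theta_\gamma$. From now on let $M=S^\lambda$. Then $B_\emptyset=1$,
$B_\mu=0$ unless $\mu\subseteq\lambda$, and $\Theta_\lambda(z)$ acts as $E(z)$.

\begin{proposition}\label{linear}
As operators on $\M$,
\begin{equation}\label{Z}
\sum_{\mu\subseteq\lambda}c_{\lambda/\mu}(u)B_\mu=\prod_{i=1}^n(u+U_i).
\end{equation}
As operators on $S^\lambda$,
\begin{equation}\label{K}
\sum_{\mu\subseteq\lambda}|\mu|\,c_{\lambda/\mu}(-1)\Theta_\mu=K .
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{rel}, the right-hand side of (\ref{Z}) commutes with $S_n$ and with
$\omega$. It therefore commutes with $T_n$, and hence with every $T_i$. So it is
enough to compare the two sides on $1\otimes v$. Apply the factors in the order
$i=n,n-1,\dots,1$. By (\ref{step}), the result is
$$
\sum_ST^S\otimes\prod_{i\notin S}(u-x_{i,S})\,v .
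$$
List the members of $S$ first and the other positions after them, in increasing
order. The $x_{i,S}$ with $i\notin S$ are the last $n-|S|$ Jucys--Murphy elements
for this ordering. On the part of $S^\lambda$ of type $\mu$ under the permutations
of $S$, the product therefore acts as $c_{\lambda/\mu}(u)$. This proves (\ref{Z}).

Let $\Ub_i=U_i-1$, so that $\varphi\Ub_i=0$. Put $u=-1$ in (\ref{Z}), and take the
commutator with the operator that multiplies each homogeneous polynomial by its
degree. This gives
$$
\sum_\mu|\mu|\,c_{\lambda/\mu}(-1)B_\mu
=\sum_i\Ub_n\cdots\Ub_{i+1}\,T_i\,\Ub_{i-1}\cdots\Ub_1 .
$$
If we apply $\varphi$ on the left, only the term $i=n$ survives. Since
$T_n=\omega\tau_1\cdots\tau_{n-1}$, it equals
$K\varphi\tau_1\cdots\tau_{n-1}\Ub_{n-1}\cdots\Ub_1$. Now
$\tau_j\Ub_j=\Ub_{j+1}\tau_j+1$, and $\Ub_{j+1}$ commutes with
$\tau_1,\dots,\tau_{j-1}$. Hence
$\varphi\tau_1\cdots\tau_j\Ub_j=\varphi\tau_1\cdots\tau_{j-1}$. Using this for
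$j=n-1,\dots,1$ leaves $K\varphi$, and (\ref{K}) follows from (\ref{descend}).
\end{proof}

\section{The eigenvalues, for all $n$}\label{eigen}

Let $\lambda$ have $r$ parts. For $\mu\subseteq\lambda$, put $m_i=\mu_i+r-i$ and
$d_\mu=\prod_{i<j}(m_i-m_j)$, where $1\le i,j\le r$. The \emph{Schubert cell}
$\Omega_\mu^\circ$ is the set of $r$-dimensional spaces of polynomials in one
variable that have a basis of degrees $m_1,\dots,m_r$. It is an affine space of
dimension $|\mu|$. The \emph{Schubert variety} $\Omega_\lambda$ is the union of the
cells with $\mu\subseteq\lambda$. Its points are the spaces $V$ having a basis
$g_i(\xi)=\sum_ma_{im}\xi^m$ with $\deg g_i\le\ell_i$. Define
\begin{equation}\label{ymu}
y_\mu=d_\mu\det[a_{i,m_j}]_{i,j=1}^r .
\end{equation}
A change of basis multiplies all the $y_\mu$ by the same constant. Since
$f^\mu/|\mu|!=d_\mu/\prod m_j!$, we have $y_\mu=(f^\mu/|\mu|!)\Delta^\mu$, where the
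$\Delta^\mu$ are the Pl\"ucker coordinates of $V$ with respect to the basis
$\xi^m/m!$. On the cell $\Omega_\mu^\circ$, $y_\mu\ne0$, and $y_\nu=0$ unless
$\nu\subseteq\mu$.

We use two classical facts: $\Omega_\lambda$ is an irreducible normal projective
variety of dimension $n$ \cite{Br}, and it has degree $f^\lambda$
\cite[Example 14.7.11]{Fu}. We also use the following theorem.

\begin{theorem}\label{kp}\cite[Theorem 1.3]{KP}
For $t\in\C^n$, the elements
$$
\beta^\mu=\sum_{|S|=|\mu|}\ \prod_{i\notin S}t_i\sum_{\pi\text{ permutes }S}\chi^\mu(\pi)\pi
$$
of $\C[S_n]$ commute. Their eigenvalues on any common eigenvector in $S^\lambda$
are the Pl\"ucker coordinates $\Delta^\mu$ of a point of $\Omega_\lambda^\circ$.
\end{theorem}

Let $X_\lambda$ be the affine open subset of $\Omega_\lambda$ where
$y_\emptyset\ne0$, and normalize $y_\emptyset=1$ there. Its coordinate ring
$A_\lambda$ is generated by the $y_\mu$, subject to the Pl\"ucker relations. Put
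$$
W(u)=\sum_{\mu\subseteq\lambda}y_\mu\,c_{\lambda/\mu}(u),\qquad
\kappa=\sum_{\mu\subseteq\lambda}|\mu|\,y_\mu\,c_{\lambda/\mu}(-1).
$$
Let $I(z)$ be the ideal of $A_\lambda$ generated by the coefficients of
$W(u)-\prod_i(u+z_i)$, and let $R_\lambda(z)=A_\lambda/I(z)$. Thus $R_\lambda$ is
obtained from $A_\lambda$ by imposing the $n$ linear equations $W(u)=(u+1)^n$.

\begin{lemma}\label{free}
Letting $y_\mu$ act as $B_\mu$ makes $\M$ a finitely generated $A_\lambda$-module.
It is locally free of rank $n!$ at every smooth point of $X_\lambda$.
\end{lemma}
\begin{proof}
Give the $T_i$ nonzero real values. The $B_\mu$ then become commuting self-adjoint
operators on $S^\lambda$, so they have a common eigenbasis. With $t_i=1/T_i$, we
have $B_\mu=(f^\mu/|\mu|!)\beta^\mu/\beta^\emptyset$. By Theorem~\ref{kp}, each joint
eigenvalue of the $B_\mu$ is a point of $X_\lambda$. Any polynomial relation among
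the $y_\mu$ therefore holds among the $B_\mu$ for all such $T$, and hence
identically. So $A_\lambda$ acts on $\M$.

Let $h_k=\sum_{|\mu|=k}y_\mu$. The Wronskian of $g_1,\dots,g_r$ is
$\pm\sum_kh_k\xi^k$, and it is never the zero polynomial. So $(h_0:\dots:h_n)$ is a
linear projection of $\Omega_\lambda$ to $\mathbb{P}^n$ with no base points, and is
finite of degree $f^\lambda$. It follows that $A_\lambda$ is finite of degree
$f^\lambda$ over the polynomial ring $P=\C[h_1,\dots,h_n]$.

The central idempotents of $\C[S_k]$ sum to 1, so $h_k$ acts on $\M$ as the $k$th
elementary symmetric function of the $T_i$. Hence $\M$ is free over $P$, of rank
$n!f^\lambda$. As an $A_\lambda$-module it is therefore torsion-free of rank $n!$,
and has depth $n$ at every point of $X_\lambda$. At a smooth point it is free, by
the Auslander--Buchsbaum formula.
\end{proof}

\begin{lemma}\label{smooth}
Every point of $X_\lambda$ at which $W(u)=(u+1)^n$ is smooth.
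\end{lemma}
\begin{proof}
If the point lies in $\Omega_\mu^\circ$, then $c_{\lambda/\mu}(u)$ divides $W(u)$.
So every box of $\lambda/\mu$ has content $-1$. A skew diagram that contains two
boxes of one diagonal also contains a box of the next, so $|\lambda/\mu|\le1$.

The cells are the orbits of the group of invertible linear maps that preserve the
degrees of polynomials. The singular locus is therefore a union of cells. By
normality, these all have codimension at least 2.
\end{proof}

\begin{theorem}\label{main}
For every $n\ge2$ and every partition $\lambda$ of $n$, the algebra $R_\lambda$ has
dimension $f^\lambda$. There is a linear isomorphism from $S^\lambda$ to
$R_\lambda$ under which each $\Theta_\mu$ becomes multiplication by $y_\mu$. In
particular, $E$ becomes multiplication by $y_\lambda$, and $K$ becomes
multiplication by $\kappa$.
\end{theorem}
\begin{proof}
Let $R=R_\lambda$ and $\M_0=\M/I\M$. By (\ref{Z}), $I\M$ is generated by the action
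of the elementary symmetric functions $e_1,\dots,e_n$ of the $\Ub_i=U_i-1$. So
$\M_0$ is a free module, generated by $1\otimes M$, over
$$
C=\C[\Ub_1,\dots,\Ub_n]/(e_1,\dots,e_n).
$$
This is a local algebra of dimension $n!$, which vanishes in degrees greater than
$N=\binom n2$. The actions of $C$ and $S_n$ on $\M_0$ commute with that of $R$. The
map $\varphi$ identifies $\M_0/\sum\Ub_i\M_0$ with $M=S^\lambda$. By
(\ref{descend}), this makes $M$ an $R$-module on which $y_\mu$ acts as
$\Theta_\mu$. We wish to show that $M\cong R$.

By Lemmas \ref{free} and \ref{smooth}, $\M_0$ is locally free of rank $n!$ over
$R$. Since $\M_0$ has finite dimension, so does $R$, and $\M_0\cong R^{n!}$.

Next we show that $M$ is a direct summand of $\M_0$. Let
$\delta=\Ub_1^{n-1}\Ub_2^{n-2}\cdots\Ub_{n-1}$, and let
$\tau_{i_1}\cdots\tau_{i_N}$ be a reduced word for the permutation that reverses
the deck. Consider the $R$-linear operator
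$$
\psi=\tau_{i_1}\cdots\tau_{i_N}\delta
$$
on $\M_0$. Since $\delta$ has degree $N$, it kills $\sum\Ub_i\M_0$, so $\psi$
factors through $\varphi$. Use (\ref{hecke}) to move $\delta$ to the left of the
$\tau$'s. One of the resulting terms is
$\partial_{i_1}\cdots\partial_{i_N}\delta$, which is well known to equal 1. Each of
the others begins with a homogeneous polynomial of positive degree in the $\Ub_i$,
and is killed by $\varphi$. Hence $\varphi\psi=\varphi$, so $\varphi$ has an
$R$-linear right inverse. Thus $M$ is a projective $R$-module.

Write $R$ as a product of local algebras $R_V$, one for each point $V$. The
corresponding component $M_V$ of $M$ is free over $R_V$. A composition series of
$C$ gives a filtration of $\M_0$ by $R$-modules with $n!$ quotients, each
isomorphic to $M$. Hence $n!\dim M_V=n!\dim R_V$, and so $M_V\cong R_V$.

The statement about $E$ is the case $\mu=\lambda$, and the statement about $K$
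follows from (\ref{K}). This completes the proof.
\end{proof}

The regular representation of a commutative algebra is its own centralizer, so we
get the following.

\begin{corollary}
The shuffles $\Theta_\gamma$ and the center of $\C[S_n]$ generate a maximal
commutative subalgebra of $\C[S_n]$, isomorphic to $\bigoplus_\lambda R_\lambda$.
Its dimension is $\sum_\lambda f^\lambda$, the number of involutions in $S_n$.
\end{corollary}

The eigenvalue zero can be described directly. If $\lambda$ has a removable box of
content $-1$, let $\lambda^-$ be the result of removing it. Otherwise, set
$f^{\lambda^-}=0$. Let $\Pi$ be the orthogonal projection of $S^\lambda$ onto the
kernel of $1+J_n$, which has dimension $f^{\lambda^-}$. Write $\det'$ for the
product of the nonzero eigenvalues.

\begin{lemma}\label{zero}
On $S^\lambda$, the eigenvalue zero of $K$, and hence of $E$, is semisimple and has
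multiplicity $f^{\lambda^-}$. The operator $1+J_{n-1}$ is invertible on the image
of $\Pi$, and
$$
|{\det}'K|=|{\det}'(1+J_n)|\,/\,|{\det}'((1+J_{n-1})\Pi)| .
$$
\end{lemma}
\begin{proof}
Let $s=(n-1\ n)$. From $sJ_n=J_{n-1}s+1$ we get $(1+J_{n-1})\Pi s\Pi=-\Pi$. Also,
$\rho^{-1}=\pi s$ with $\pi\in S_{n-1}$, and $\pi$ commutes with $\Pi$. So
$\Pi\rho^{-1}\Pi=-\pi(1+J_{n-1})^{-1}$ on the image of $\Pi$. Now $x_n=J_n$, so as
$\epsilon\to0$,
$$
\det(K+\epsilon)=\pm\det(1+J_n+\epsilon\rho^{-1})
\sim\pm\epsilon^{f^{\lambda^-}}{\det}'(1+J_n)\,{\det}'(\Pi\rho^{-1}\Pi).
$$
Since the kernel of $K$ has dimension $f^{\lambda^-}$, the lemma follows.
\end{proof}

The same method applies when the card in position $i$ is left alone with an
arbitrary weight $z_i$. The \emph{multiplicity} of a point of $R_\lambda(z)$ is the
dimension of the local algebra there.

\begin{proposition}\label{weights}
For every $z\in\C^n$, the nonzero eigenvalues of $E(z)$ on $S^\lambda$ are the
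nonzero values of $y_\lambda$ at the points of $R_\lambda(z)$, both counted with
multiplicity.
\end{proposition}
\begin{proof}
Let $\iota=(U_i-U_{i+1})\tau_i-1$. By (\ref{hecke}), $\iota F=(\sigma_iF)\iota$ and
$\iota^2=1-(U_i-U_{i+1})^2$. Since $\iota$ commutes with $B_\lambda$, interchanging
$z_i$ and $z_{i+1}$ replaces $E(z)$ by a similar operator, provided that
$z_i-z_{i+1}\ne\pm1$. By continuity, the characteristic polynomial of $E(z)$ is
symmetric in $z$.

As before, $\M/I(z)\M$ has a filtration with $n!$ quotients. On each, $y_\lambda$
acts as $E(z')$ for some rearrangement $z'$ of $z$. So its characteristic
polynomial on $\M/I(z)\M$ is the $n!$th power of that of $E(z)$. On the other hand,
the points with $y_\lambda\ne0$ lie in $\Omega_\lambda^\circ$ and are smooth. At
each of them, $\M/I(z)\M$ is free of rank $n!$ over $R_\lambda(z)$, by
Lemma~\ref{free}. Now compare the two descriptions.
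\end{proof}

\noindent{\it Remark.} Dividing $E(z)$ by $z_j$ and letting $z_j\to\infty$ omits
position $j$ from the pass. Every pass that visits each position at most once is
thus a limiting case. Visiting only one position gives star transpositions.

\section{The Bethe equations}\label{bethe}

We now remove the geometry from Theorem~\ref{main}. Given
$g_i=\sum_ma_{im}\xi^m$ of degree at most $\ell_i$, define
\begin{equation}\label{pi}
p_i(u)=\sum_{m=0}^{\ell_i}a_{im}\prod_{l=m+1}^{\ell_i}(u+r-l).
\end{equation}
Every polynomial of degree at most $\ell_i$ arises in this way exactly once, and
$p_i(\lambda_i-i)=a_{i\ell_i}$. Let $D(u)$ be the determinant in (\ref{theeq}). Let
$D^+(u)$ be the same determinant with $j=r+1$ in place of $j=r$ in the last column.

\begin{lemma}\label{cas}
With the $y_\mu$ given by (\ref{ymu}),
$$
D(u)=\sum_{\mu\subseteq\lambda}y_\mu\,c_{\lambda/\mu}(u),\qquad
D^+(u)=\sum_{\mu\subseteq\lambda}(r(u+r)-|\mu|)\,y_\mu\,c_{\lambda/\mu}(u).
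$$
\end{lemma}
\begin{proof}
Let
$$
F_i(u)=\Gamma(u+i-\lambda_i)\,p_i(u)=\sum_ma_{im}\Gamma(u+r-m).
$$
Then $\det[F_i(u+j-1)]=D(u)\prod_i\Gamma(u+r-\ell_i)$. Expand the left-hand side by
the Cauchy--Binet formula. Only the columns $m_1>\dots>m_r$ coming from some
$\mu\subseteq\lambda$ contribute. With $\eta_i=u+r-m_i$, we have
$$
\det[\Gamma(\eta_i+j-1)]=d_\mu\prod_i\Gamma(\eta_i),\qquad
\prod_i\frac{\Gamma(\eta_i)}{\Gamma(u+r-\ell_i)}=c_{\lambda/\mu}(u).
$$
This gives the first formula. Shifting the last column multiplies the Vandermonde
determinant $d_\mu$ by $\sum_i\eta_i+\binom r2=r(u+r)-|\mu|$, which gives the second.
\end{proof}

\begin{theorem}\label{elem}
The eigenvalues of $E$ on $S^\lambda$ are exactly the numbers
$d_\lambda\prod_ip_i(\lambda_i-i)$, where $\deg p_i\le\ell_i$ and $D(u)=(u+1)^n$.
The corresponding eigenvalues of $K$ are the numbers $-D^+(-1)$.

To count multiplicities, set $a_{i\ell_i}=1$, and $a_{i\ell_j}=0$ for $j>i$, in
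(\ref{pi}). Regard
\begin{equation}\label{system}
\Lambda\,D(u)=d_\lambda\,(u+1)^n
\end{equation}
as $n+1$ equations for $\Lambda$ and the remaining $n$ coefficients $a_{im}$. This
system has exactly $f^\lambda-f^{\lambda^-}$ solutions, counted with multiplicity,
and their values of $\Lambda$ are the nonzero eigenvalues of $E$ on $S^\lambda$,
counted with multiplicity.
\end{theorem}
\begin{proof}
By Lemma~\ref{cas}, $D(u)=(u+1)^n$ says that the $g_i$ span a point of $X_\lambda$
with $W(u)=(u+1)^n$, and that they are normalized so that $y_\emptyset=1$. In that
case $y_\lambda=d_\lambda\prod_ia_{i\ell_i}$, and $D^+(-1)=-\kappa$ because
$D(-1)=0$. So the first part follows from Theorem~\ref{main}.

The $n$ remaining coefficients are the usual coordinates on $\Omega_\lambda^\circ$.
In these coordinates $y_\lambda=d_\lambda$, and the leading term of (\ref{system})
says that $\Lambda=y_\lambda/y_\emptyset$. Hence (\ref{system}) defines the algebra
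$R_\lambda[1/y_\lambda]$. Now apply Theorem~\ref{main} and Lemma~\ref{zero}.
\end{proof}

Fourier inversion gives the distribution of the cycle type.

\begin{corollary}\label{type}
After $t\ge1$ passes, the permutation lies in the conjugacy class $\mathcal C$ with
probability
$$
\frac{|\mathcal C|}{n!}\sum_\lambda\chi^\lambda(\mathcal C)\sum(\Lambda/n^n)^t,
$$
where the inner sum is over the solutions of (\ref{system}), with multiplicity.
\end{corollary}

Suppose that $r\ge2$ and that (\ref{theeq}) holds. For $0\le i\le r$, let $q_i(u)$
be the minor of the matrix in (\ref{theeq}) formed by its last $r-i$ rows and its
first $r-i$ columns. Thus $q_0=(u+1)^n$ and $q_r=1$. Applying Lemma~\ref{cas} to
the last $r-i$ rows of $\lambda$ shows that
$\deg q_i\le\lambda_{i+1}+\dots+\lambda_r$.

\begin{proposition}\label{bae}
For $1\le i<r$, every root $w$ of $q_i$ satisfies the Bethe equation
\begin{multline*}
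(w+i-1-\lambda_i)\,q_{i-1}(w)\,q_i(w-1)\,q_{i+1}(w+1)\\
+(w+i+1-\lambda_{i+1})\,q_{i-1}(w-1)\,q_i(w+1)\,q_{i+1}(w)=0.
\end{multline*}
The eigenvalue $\kappa$ of $K$ satisfies $\kappa\,q_1(0)=\lambda_1q_1(-1)$.
\end{proposition}
\begin{proof}
Let $\tilde q$ be the minor formed like $q_i$, but with row $i$ in place of row
$i+1$. Apply the Desnanot--Jacobi identity to the discrete Wronskian of
$F_i,\dots,F_r$ and cancel the gamma functions. This gives
$$
(u+i+1-\lambda_{i+1})\tilde q(u)q_i(u+1)-(u+i-\lambda_i)\tilde q(u+1)q_i(u)
=q_{i-1}(u)q_{i+1}(u+1).
$$
Put $u=w$ and $u=w-1$, and eliminate $\tilde q(w)$.

For the last claim, let $v_j$ be the vector $(F_1(u+j),\dots,F_r(u+j))$, and let
$e$ be the first basis vector. Apply the three-term Pl\"ucker relation for the form
$\langle v,v'\rangle=\det(v,v_1,\dots,v_{r-2},v')$ to $e$, $v_0$, $v_{r-1}$ and
$v_r$. After cancelling the gamma functions, we find that
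$$
D^+(u)q_1(u+1)-(u+1-\lambda_1)D(u+1)q_1(u)
$$
is a polynomial multiple of $D(u)$. Now put $u=-1$.
\end{proof}

For a deck with cards of two colors, only representations with at most two rows
occur. In this case the converse is also easy.

\begin{example}\rm
Let $\lambda=(n-k,k)$, where $1\le k\le n/2$. Suppose $w_1,\dots,w_k$ are distinct,
no two differ by 1, none is $0$ or $n-k$, and
\begin{equation}\label{two}
\Bigl(\frac{w_j+1}{w_j}\Bigr)^n=\frac{w_j-k+2}{w_j-n+k}
\prod_{l\ne j}\frac{w_j-w_l+1}{w_j-w_l-1}\qquad(1\le j\le k).
\end{equation}
Then $(n-k)\prod_j(1+1/w_j)$ is an eigenvalue of $K$ on $S^\lambda$.

To see this, take $p_2=\prod_j(u-w_j)$. The linear map $p_1\mapsto D$ goes from a
space of dimension $n-k+2$ to the polynomials of degree at most $n$. If $D=0$, the
rational function $F_1/F_2$ is periodic, hence constant. So the kernel has
dimension at most 1, and the image has codimension at most $k$. The image satisfies
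the $k$ independent conditions
$$
(w_j-n+k)\,p_2(w_j-1)\,D(w_j)+(w_j-k+2)\,p_2(w_j+1)\,D(w_j-1)=0,
$$
so it is defined by them. By (\ref{two}), it contains $(u+1)^n$. Now apply
Theorem~\ref{elem} and Proposition~\ref{bae}.

For $k=1$ and $x=1+1/w_1$, (\ref{two}) becomes $(n-1)x^n-nx^{n-1}+1=0$, the
equation of Mossel, Peres and Sinclair \cite{MPS}. For any fixed $k$, put
$w_j=-n/\zeta_j$. Then (\ref{two}) is analytic in $1/n$, and at $1/n=0$ it reduces
to $e^{\zeta_j}=1+\zeta_j$. The nonzero roots of this equation are simple. By the
implicit function theorem, any $k$ distinct nonzero roots give, for large $n$, an
eigenvalue of $E/n^n$ that is a convergent power series in $1/n$ with constant term
$\prod_je^{-1-\zeta_j}$.
\end{example}

\begin{example}\rm
Let $\lambda=(a+1,1^k)$ be a hook, so that $a+k=n-1$. By Giambelli's formula,
$X_\lambda$ is the variety of matrices $[\Delta^{(i+1,1^j)}]$, $0\le i\le a$,
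$0\le j\le k$, of rank at most 1. So we may write
$y_{(i+1,1^j)}=\alpha_i\beta_j/(i+j+1)$. Taking the first difference of
$W(u)/c_{\lambda/\emptyset}(u)$ gives
$$
(u+k+1)W(u)-(u-a)W(u+1)=\alpha(u)\beta(u),
$$
where
$$
\alpha(u)=\sum_i\alpha_i\prod_{l=i+1}^a(u-l),\qquad
\beta(u)=\sum_j\beta_j\prod_{l=j+1}^k(u+l+1).
$$
The left-hand side determines the monic polynomial $W$. So the points of
$R_\lambda$ are the factorizations of
$$
H_k(u)=(u+k+1)(u+1)^n-(u-a)(u+2)^n
$$
into two factors of degrees at most $a$ and $k$, up to scaling. Since
$H_k(a)=n(a+1)^n$, the eigenvalue is
$y_\lambda=\alpha(a)\beta(-k-1)/n=(a+1)^n\beta(-k-1)/\beta(a)$.

Let $\vartheta_1,\dots,\vartheta_{n-1}$ be the values of $(w+k+1)/(w-a)$ at the
roots $w$ of $H_k$, where we use the value 1 for each degree by which $H_k$ falls
short of $n-1$. The eigenvalues of $E$ are then $(n-k)^n$ times the products of $k$
of the $\vartheta$'s. By Corollary~\ref{type}, the probability that $t$ passes
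produce an $n$-cycle is
$$
\frac1n\sum_{k=0}^{n-1}(-1)^k\Bigl(1-\frac kn\Bigr)^{nt}
e_k(\vartheta_1^t,\dots,\vartheta_{n-1}^t),
$$
where the $\vartheta$'s in the $k$th term come from $H_k$.
\end{example}

\noindent{\it Remark.} By Theorem~\ref{main}, the shuffle is diagonalizable if all
solutions of (\ref{system}) are simple. We do not know whether they always are.

\section{The limiting distribution of the eigenvalues}\label{limit}

For fixed $k$, the eigenvalues of a step found in Example~1 are within $O(1/n)$ of
1. A typical eigenvalue is much smaller.

\begin{theorem}
Let $\nu_n$ be the empirical distribution of the $n!$ eigenvalues of the transition
matrix of a step, each multiplied by $\sqrt n$. As $n\to\infty$, $\nu_n$ converges
weakly to the uniform distribution on the circle $|\zeta|=e^{-1/2}$.
\end{theorem}
\begin{proof}
The measure $\nu_n$ describes $K/\sqrt n$ in the regular representation. Let $\tr$
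be the normalized trace there. Under $\tr$, the $J_i$ are distributed as the
contents of the successive boxes of the Plancherel growth process. We need three
facts about them.

First, Kerov \cite{Ke} proved that the conditional law of $J_n/\sqrt n$, given
$J_1,\dots,J_{n-1}$, converges in probability to the semicircle law on $[-2,2]$.
For fixed $m$, the variables $J_n/\sqrt n,\dots,J_{n-m+1}/\sqrt n$ therefore
converge to independent semicircular variables $\xi_1,\dots,\xi_m$. These satisfy
$\Ex\log|\xi_i|=-1/2$.

Second, $\tr J_n^{2p}=O(n^p)$ for each $p$. This is because a product of
transpositions $(n\ j)$ can be the identity only if no $j$ occurs exactly once.

Third, $J_n$ takes each value $j$ with probability at most $n^{-1/2}$. Indeed, this
probability is $\sum f^\mu f^\lambda/n!$, summed over the pairs in which $\lambda$
is $\mu$ with a box of content $j$ added. Each $\mu$ and each $\lambda$ occurs at
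most once, so by the Cauchy--Schwarz inequality the sum is at most
$\sqrt{(n-1)!\,n!}/n!$.

By Lemma~\ref{zero} and the third fact, $\nu_n(\{0\})\le n^{-1/2}$, and
$$
\int_{\zeta\ne0}\log|\zeta|\,d\nu_n
=\Ex\Bigl[\log\frac{|1+J_n|}{\sqrt n};\ J_n\ne-1\Bigr]+O(n^{-1/2}\log n).
$$
The second and third facts make the logarithm on the right uniformly integrable.
Hence
\begin{equation}\label{mean}
\int_{\zeta\ne0}\bigl(\log|\zeta|+\tfrac12\bigr)\,d\nu_n\to0 .
\end{equation}

Next, fix $m$. We have $K^m=(1+x_n)\cdots(1+x_{n-m+1})\rho^m$, and for $i<m$ the
operator $1+x_{n-i}-J_{n-i}$ has norm at most $m$. By H\"older's inequality and the
second fact, $K^m\rho^{-m}$ differs from $J_n\cdots J_{n-m+1}$ by an operator of
normalized Hilbert--Schmidt norm $O(n^{(m-1)/2})$. So the distribution of the
singular values of $(K/\sqrt n)^m$ converges to that of $|\xi_1\cdots\xi_m|$, with
bounded second moments. Weyl's inequality \cite[Theorem II.3.6]{Bh} says that the
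sum of an increasing convex function of the logarithms of the moduli of the
eigenvalues is at most the same sum for the singular values. Applied to $K^m$, it
gives
$$
\limsup_{n\to\infty}\int\bigl(\log|\zeta|+\tfrac12\bigr)^+d\nu_n
\le\Ex\Bigl(\frac1m\sum_{i=1}^m\log|\xi_i|+\frac12\Bigr)^+ .
$$
The right-hand side tends to zero as $m\to\infty$, by the law of large numbers.
Together with (\ref{mean}), this shows that $|\zeta|\to e^{-1/2}$ in probability
under $\nu_n$.

Finally, let $m\ge1$ and $n>2m$. Then $\rho^m$ moves all $n$ points, while a
product of at most $m$ transpositions does not. So
$\int\zeta^m\,d\nu_n=n^{-m/2}\tr K^m=0$. By Weyl's inequality again,
$\int|\zeta|^{2p}d\nu_n\le n^{-p}\tr(1+J_n)^{2p}$, which is bounded for each $p$.
Any limit point of $\nu_n$ is therefore a measure on the circle all of whose
moments of positive order vanish, and so is uniform.
\end{proof}

\section*{Frequently used notations}

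\begin{tabular}{ll}
Notation & Definition\\[4pt]
$x_i$, $J_i$ & the sum of $(i\ j)$ over $j\ne i$, and over $j<i$\\
$E$, $K$ & one pass and one step, not normalized\\
$\rho$ & the cycle $(n\ \cdots\ 2\ 1)$\\
$c_{\lambda/\mu}(u)$ & the product of $u-c(b)$ over the boxes of $\lambda/\mu$\\
$\M$ & $\C[T_1,\dots,T_n]\otimes M$\\
$U_i$, $\Ub_i$ & $T_i-L_i$, and $U_i-1$\\
$\varphi_z$ & the map $\M\to M$ that sets $U_i=z_i$\\
$B_\mu$, $\Theta_\mu$ & the commuting operators on $\M$ and on $M$\\
$\ell_i$ & $\lambda_i+r-i$\\
$d_\mu$ & $\prod_{i<j}(\mu_i-\mu_j+j-i)$\\
$y_\mu$ & the scaled Pl\"ucker coordinates (\ref{ymu})\\
$W(u)$ & $\sum_\mu y_\mu c_{\lambda/\mu}(u)$\\
$X_\lambda$, $A_\lambda$ & the part of $\Omega_\lambda$ where $y_\emptyset\ne0$, and its coordinate ring\\
$R_\lambda$ & $A_\lambda$ modulo $W(u)=(u+1)^n$\\
$D(u)$ & the determinant in (\ref{theeq})\\
$\lambda^-$ & $\lambda$ with a box of content $-1$ removed
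\end{tabular}

\end{document}
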